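\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand\FO{\mathrm{FO}}
\newcommand\FObit{\mathrm{FO}_{\mathrm{bit}}}
\newcommand\FOarb{\mathrm{FO}_{\mathrm{arb}}}
\newcommand\QGrp{Q_{\mathrm{Grp}}}
\newcommand\LOGCFL{\mathrm{LOGCFL}}
\newcommand\ACn{\mathrm{AC}^0}
\newcommand\TCn{\mathrm{TC}^0}
\newcommand\NCe{\mathrm{NC}^1}
\newcommand\NL{\mathrm{NL}}
\newcommand\BC{\mathrm{BC}}
\newcommand\Len{\mathrm{Len}}
\newcommand\Lenbit{\mathrm{Len}_{\mathrm{bit}}}
\newcommand\Lenarb{\mathrm{Len}_{\mathrm{arb}}}
\newcommand\calL{\mathcal{L}}
\newcommand\tp{\mathrm{tp}}
\newcommand\parity{\mathrm{par}}
\newcommand\ol[1]{\overline{#1}}

\begin{document}

\title{\Large\bf The Arity Hierarchy of Groupoidal Quantifiers}
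\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lautemann, McKenzie, Schwentick and Vollmer proved that each language in
$\LOGCFL$ is defined by one groupoidal quantifier in front of first-order
formulas, with no use of the BIT predicate. The arity of the quantifier
depends on the language. We show that this dependence cannot be avoided and
that every variable counts: there is a fixed groupoid whose $(k+1)$-ary
quantifiers are strictly more expressive than the $k$-ary quantifiers of all
groupoids together. This holds for every $k$, without BIT, with BIT, and with
arbitrary numerical predicates. Moreover, arity $O(k)$ without BIT cannot be
simulated by Boolean combinations of $k$-ary quantifiers with BIT. In
particular, a single unary groupoidal quantifier with BIT does not capture
$\LOGCFL$, which answers a question of those authors. Our main tool applies
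to any class closed under $\TCn$ Turing reductions. It shows that such a
class has no complete language under uniform $\ACn$ reductions of fixed
polynomial length.
\end{abstract}

\section{Introduction}

In {\em The Descriptive Complexity Approach to LOGCFL} \cite{lmsv},
Lautemann, McKenzie, Schwentick and Vollmer study first-order logic on
strings extended by {\em groupoidal} quantifiers, that is, by Lindstr\"om
quantifiers for context-free languages. Their starting points were the
description of $\NCe$ by monoidal quantifiers, due to Barrington, Immerman
and Straubing \cite{bis}, and the $\LOGCFL$-complete groupoid of B\'edard,
Lemieux and McKenzie \cite{blm}. Their central theorem says that very little
is needed to define all of $\LOGCFL$. One groupoid suffices, its quantifier
need occur only once, and the BIT predicate can be dispensed with.

That theorem leaves one resource unbounded, namely the {\em arity}, the
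number of variables which the quantifier binds. Write $\QGrp^k\FO$ for the
languages defined by one $k$-ary groupoidal quantifier applied to first-order
formulas, and $\QGrp^k\FObit$ if the formulas may use BIT. It is shown in
\cite{lmsv} that $\QGrp^1\FO$ consists of the context-free languages. With
BIT, however, it was not excluded that arity one already gives everything.
The separation of $\QGrp^1\FObit$ from $\LOGCFL$ is posed as an open problem
in \cite[Section~5]{lmsv}. The difficulty is that the formulas below the
quantifier are now uniform $\ACn$ circuits of any depth and any polynomial
size. The semilinearity arguments available without BIT fail, and there is
no evident resource bound against which to diagonalize.

Later work has treated second-order groupoidal quantifiers \cite{kv} and
context-free numerical predicates \cite{mtv}. For monoidal quantifiers, Dawar
and Evans \cite{de} proved that arity is irrelevant once nesting is allowed.
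Strict arity hierarchies are known for fixed-point and transitive closure
logics \cite{grohe}, but on unordered structures. To our knowledge, the
problem above has remained open, and no separation between groupoidal arities
beyond the first BIT-free level has been recorded.

In this paper we separate all arities. The quantifier $Q_H$ below belongs to
one fixed context-free language $H$, a padded form of Greibach's hardest
language, and hence to one fixed groupoid. For every $k\geq1$ we prove the
following, without any complexity-theoretic assumption:
\begin{itemize}
\item $\QGrp^k\FO\subsetneq Q_H^{k+1}\FO$, with an explicit separating
language (Theorem~\ref{nobit}).
\item $\QGrp^k\FObit\subsetneq Q_H^{k+1}\FObit$, and the larger class is not
even contained in the Boolean closure of the smaller (Theorem~\ref{withbit}).
The same holds with arbitrary numerical predicates (Theorem~\ref{witharb}).
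\item $Q_H^{Ck}\FO\not\subseteq\QGrp^k\FObit$, where $C$ does not depend on
$k$ (Theorem~\ref{cross}). Thus on some languages BIT saves no more than a
constant factor in arity.
\item $\QGrp^k\FObit$ is properly contained in $\LOGCFL$, and it differs from
$\TCn$, $\NCe$ and $\NL$ (Corollary~\ref{answer}). The case $k=1$ solves the
problem of \cite{lmsv}. A bounded amount of nesting still does not reach
$\LOGCFL$ (Corollary~\ref{height}).
\end{itemize}
In the positive direction, we observe that the formulas below a groupoidal
quantifier need neither the order nor the constants in order to capture
$\LOGCFL$. Equality is enough (Corollary~\ref{equality}).

The results with BIT rest on a lower bound for the length of first-order
reductions to an {\em arbitrary} language (Theorem~\ref{length}). Its proof
combines two known ideas. The first comes from the Gap Theorem of Agrawal,
Allender and Rudich \cite{aar}, see also \cite{agr}: if the input is encoded
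by parities, a random restriction makes a constant-depth reduction local. The
second is the indirect diagonalization by which Santhanam and Williams
\cite{sw} showed that P has no P-uniform circuits of size $n^k$. It applies
an assumed upper bound a second time, to the description of the circuits. In
their setting the size of the circuits is bounded by a fixed polynomial. In
ours only the number of outputs is, and the restriction bridges this
difference. The BIT-free hierarchy needs a different argument, a
self-reference in the style of the nondeterministic time hierarchy
\cite{sfm,zak}.

Section~2 fixes the framework and relates arity to homomorphisms and to the
length of reductions. Section~3 proves the lower bound on length. Section~4
derives the hierarchies, and Section~5 lists what remains open.

\section{Preliminaries}

\subsection{Complexity theory}

Circuit classes are DLOGTIME-uniform unless we say otherwise. Recall that
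\[
\ACn\subsetneq\TCn\subseteq\NCe\subseteq\NL\subseteq\LOGCFL
\subseteq\mathrm{DSPACE}(\log^2n).
\]
In $\TCn$ one can count, and hence delete marked letters from a word. One can
also compute iterated sums, iterated products and remainders \cite{hab}. For
a language $B$, we denote by $\TCn(B)$ the class of languages decided by
uniform $\TCn$ circuits with additional oracle gates for $B$. The Boolean
closure of a class $\mathcal{K}$ is written $\BC(\mathcal{K})$. We disregard
the empty word throughout.

\subsection{Quantifiers of bounded arity}

We follow the conventions of \cite{lmsv}. A word $w$ of length $n$ is a
structure on $\{1,\dots,n\}$. Formulas of $\FO$ use the letter predicates,
$=$, $<$, $\min$ and $\max$. The logic $\FObit$ has the BIT predicate in
addition, and $\FOarb$ has all numerical predicates. These two logics
correspond to uniform and to non-uniform $\ACn$ respectively \cite{bis,imm}.

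Let $L$ be a language over the ordered alphabet $(a_1,\dots,a_s)$, and let
$\ol{x}$ be a $k$-tuple of variables. Formulas $\phi_1,\dots,\phi_{s-1}$
assign a letter to each value of $\ol{x}$: it is $a_i$ for the least $i$ such
that $\phi_i(\ol{x})$ holds, and $a_s$ if there is none. Listing these
letters in the lexicographic order of the tuples gives a word of length
$n^k$. The formula $Q_L\ol{x}[\phi_1,\dots,\phi_{s-1}]$ asserts that this
word is in $L$. We usually specify the $\phi_i$ by saying which letter each
tuple receives. The quantifier is {\em groupoidal} if $L$ is context-free.

\begin{defi}
For $\calL\in\{\FO,\FObit,\FOarb\}$, the class $Q_L^k\calL$ consists of the
languages defined by one $k$-ary quantifier $Q_L$ applied to formulas of
$\calL$. The union of these classes over all context-free $L$ is
$\QGrp^k\calL$. In $\FObit(\QGrp)$, groupoidal quantifiers of all arities may
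be nested freely, and $\FObit(\QGrp^1)$ is its restriction to unary ones.
\end{defi}

\begin{thm}[{\cite[Sections 4.1 and 4.2]{lmsv}}]\label{capture}
$\bigcup_k\QGrp^k\FO=\FObit(\QGrp)=\LOGCFL$.
\end{thm}

Since the majority quantifier is groupoidal, it follows that
$\TCn(B)\subseteq\LOGCFL$ whenever $B\in\LOGCFL$.

Greibach \cite{gre} constructed a context-free language
$H_0\subseteq\Gamma_0^+$ with the following property: for each context-free
$L$ there is a homomorphism $h$ such that $v\in L\iff h(v)\in H_0$ for all
nonempty $v$. Take two new letters $\top$ and $\flat$. Let $H$ be the set of
words which belong to $H_0\cup\{\top\}$ after all occurrences of $\flat$ are
deleted. A sentence beginning with $Q_H$ can force acceptance by producing
$\top\flat\cdots\flat$, and rejection by producing $\flat\cdots\flat$. In
particular it can be corrected on finitely many inputs. The language $H$ is
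context-free, so it is the inverse image, under a length-preserving
homomorphism, of a word problem of some finite groupoid \cite{blm}. Hence
$Q_H$ can be replaced by a quantifier of that groupoid at no cost in arity.

\subsection{Arity and homomorphisms}

For $w\in\Sigma^n$ and a $k$-tuple $\ol{x}$ of positions, put
\[
\tp(w,\ol{x})=\bigl(w_{x_k},\ [x_k=\min],\ \{i<k\mid x_i=x_k\}\bigr),
\]
where the middle entry is a truth value, called the {\em flag}. These triples
range over a finite alphabet $\Delta_k$. Let $E_k(w)\in\Delta_k^+$ list them
in the lexicographic order of $\ol{x}$. The following lemma extends to all
arities the Nivat-style argument given in \cite{lmsv} for $k=1$.

\begin{lemma}\label{normal}
For each $A\in\QGrp^k\FO$ there is a homomorphism
$h\colon\Delta_k^*\to\Gamma_0^*$ such that $w\in A\iff h(E_k(w))\in H_0$.
\end{lemma}

\begin{proof}
Let $A$ be defined by a quantifier $Q_K$, with $K\subseteq\Gamma^*$
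context-free, and let $f(w)$ be the word produced by the formulas below it.
Both $E_k(w)$ and $f(w)$ consist of blocks of length $n$, one for each value
of $(x_1,\dots,x_{k-1})$. A block of $E_k(w)$ spells out $w$, with the first
position flagged and with $x_1,\dots,x_{k-1}$ marked.

Let $S$ be the set of words over $\Delta_k\times\Gamma$ whose first track is
such a block, for some $w,x_1,\dots,x_{k-1}$, and whose second track is the
corresponding block of $f(w)$. This set is definable in $\FO$, so it is
regular. Let $L$ be the set of first tracks of those words of $S^+$ whose
second track lies in $K$. By the closure properties of the context-free
languages, $L$ is context-free. The flags determine the factorization into
blocks, so exactly one word of $S^+$ has first track $E_k(w)$, and its second
track is $f(w)$. Thus $w\in A\iff E_k(w)\in L$. Take for $h$ Greibach's
homomorphism for $L$.
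\end{proof}

\begin{coro}\label{equality}
Each language in $\QGrp^k\FO$ is defined by one groupoidal quantifier of
arity $k+2$, applied to quantifier-free formulas that use only letter
predicates and equalities between variables. Hence sentences of this form
capture $\LOGCFL$.
\end{coro}

\begin{proof}
Bind $(y,z,\ol{x})$. If $y=z$, produce $\tp(w,\ol{x})$ with $y$ in place of
$\min$. Otherwise produce a new letter $\$$. The longest $\$$-free prefix of
the result is $E_k(w)$. With $L$ as in the last proof, use the quantifier for
$L\cup L\$(\Delta_k\cup\{\$\})^*$.
\end{proof}

\subsection{Arity and the length of reductions}

In this subsection $\calL$ is $\FObit$ or $\FOarb$. An {\em
$\calL$-reduction} is a many-one reduction, computed in uniform or
non-uniform $\ACn$ respectively, whose output length depends only on the
input length. We call this output length the {\em length} of the reduction.
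Nothing is assumed about the polynomial that bounds the size of the circuits.
Such reductions are closed under composition.

For rational $a\geq1$, let $\Len(a)$ be the class of languages that have an
$\calL$-reduction of length $O(n^a)$ to some context-free language. We write
$\Lenbit(a)$ or $\Lenarb(a)$ when the logic matters.

To handle Boolean combinations we need a second hard language. Let $\widehat
H$ consist of the lists of triples of words
$(v_1,u_1,u_1'),\dots,(v_m,u_m,u_m')$, written with separators, for which
\[
z_1\cdots z_m\in H,\qquad\text{where } z_i=
\begin{cases}u_i&\text{if }v_i\in H,\\ u_i'&\text{otherwise.}\end{cases}
\]
Then $\widehat H\in\TCn(H)\subseteq\LOGCFL$.

\begin{lemma}\label{aritylength}
\begin{itemize}
\item[(a)] $\Len(k)=\QGrp^k\calL$ for every integer $k\geq1$.
\item[(b)] Each language in $\Len(a)$ has an $\calL$-reduction to $H$ of
length $O(n^a)$, and it belongs to $Q_H^k\calL$ for every integer $k>a$.
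\item[(c)] Each language in $\BC(\Len(a))$ has an $\calL$-reduction to
$\widehat H$ of length $O(n^a)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The formulas below a $k$-ary quantifier define a reduction of length
$n^k$. Conversely, pad the output of a reduction to length $cn^k$ with a new
letter, for a suitable constant $c$, and regard each group of $c$ letters as
one letter. The new target is an inverse homomorphic image of the old one, so
it is context-free.

(b) Compose the reduction with Greibach's homomorphism, after padding the
images of all letters to a common length with $\flat$. For large $n$ the
output has at most $n^k$ letters, and we pad it to exactly $n^k$. The
finitely many short inputs are treated separately.

(c) Suppose that $m$ languages are combined by the Boolean function $\beta$.
Let $v_1,\dots,v_m$ be the outputs of their reductions to $H$. Let $h$ be
Greibach's homomorphism for the finite language
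$\beta^{-1}(1)\subseteq\{0,1\}^m$. Output the triples $(v_i,h(1),h(0))$.
\end{proof}

\section{A lower bound on the length of FO-reductions}

Throughout this section, $B$ is an arbitrary language over an alphabet
$\Gamma$. We first show how to replace a reduction to $B$ by a program whose
size is controlled by the length of the reduction, however large its circuits
are. We then diagonalize against such programs.

A {\em restriction} assigns $0$, $1$ or $*$ to each Boolean variable, where
$*$ leaves the variable free. Call a random restriction {\em
$(p,\lambda)$-regular} if any set of at most $\lambda$ coordinates is
independent, and each coordinate is $*$ with probability at most $p$ and
takes each of the values $0$ and $1$ with probability at least $1/3$. The
next lemma is the argument of Furst, Saxe and Sipser \cite{fss}, with limited
independence as in Ajtai and Wigderson \cite{aw}. We prove the form that we
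need.

\begin{lemma}\label{switch}
For all integers $t\geq0$, $c\geq1$ and every $\delta>0$ there are constants
$t'\geq t$ and $r\geq1$ with the following property. Let $F$ be a disjunction
or a conjunction of functions, each depending on at most $t$ variables, and
let $\rho$ be $(n^{-\delta},r\log n)$-regular. Then the restricted function
$F|_\rho$ depends on at most $t'$ variables, except with probability
$O(n^{-c})$. The implied constant depends only on $t$, $c$ and $\delta$.
\end{lemma}

\begin{proof}
By duality we may assume that $F$ is a disjunction of terms with at most $t$
literals each. We use induction on $t$, the case $t=0$ being trivial. Let
$t'',r''$ be the constants for $t-1$. Put $\kappa=\lceil3^tc\ln n\rceil$, and
choose $r$ so that $r\log n\geq t\kappa+r''\log n$ for all $n\geq2$. We may
assume that all terms are nonempty and satisfiable. Take a maximal family of
terms with pairwise disjoint sets of variables.

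Case 1: the family has at least $\kappa$ members. The variables of $\kappa$
of them are set independently. The probability that none of these terms is
made true is at most $(1-3^{-t})^\kappa\leq n^{-c}$. Outside this event
$F|_\rho$ is constant.

Case 2: the family has fewer than $\kappa$ members. The set $V$ of its
variables has size at most $t\kappa$ and meets every term. Put
$u=\lceil2c/\delta\rceil$. The probability that $V$ receives at least $u$
stars is at most $(t\kappa n^{-\delta})^u=O(n^{-c})$. Condition on any value
of $\rho$ on $V$ with fewer than $u$ stars. Outside $V$, the restriction is
still $(n^{-\delta},r''\log n)$-regular. There are at most $2^u$ ways to fill
in the stars of $V$, and each turns $F$ into a disjunction of terms with at
most $t-1$ literals. Apply the induction hypothesis to each of them. Except
with probability $O(n^{-c})$, the function $F|_\rho$ depends on at most
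$u+2^ut''$ variables.
\end{proof}

\begin{defi}
A {\em program} for inputs of length $n$ is a sequence of {\em cases}
$(u,\gamma)$, with $u\in\{0,1,*\}^n$ and $\gamma\in\Gamma$. A case {\em
matches} $x\in\{0,1\}^n$ if $x$ agrees with $u$ outside the stars. The output
of the program on $x$ is the word formed, in order, by the letters $\gamma$
of the matching cases. The program {\em accepts} $x$ if its output is in $B$.
\end{defi}

We code each case by a bit string that begins with $1$ and has a fixed length
$O(n)$, and a program by the concatenation of these strings. The {\em size}
of a program is the length of its code. An arbitrary bit string is read as a
program by cutting it into pieces of the appropriate length and ignoring
those that do not code a case. So appending zeros to the code of a program
has no effect. The relation ``$\pi$ accepts $x$'' is in $\TCn(B)$.

For $X\in\{0,1\}^{n^4}$, let $\parity(X)\in\{0,1\}^n$ list the parities of
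the $n$ consecutive blocks of length $n^3$ in $X$. For
$A\subseteq\{0,1\}^+$, let $A^\oplus$ be the set of all $X$ such that $|X|$
is a fourth power and $\parity(X)\in A$.

\begin{lemma}\label{programs}
Suppose that $A^\oplus$ has an $\FOarb$-reduction $f$ to $B$ with
$|f(X)|=O(|X|^k)$.
\begin{itemize}
\item[(a)] For all large $n$, some program of size at most $n^{4k+2}$ accepts
exactly the words of $A\cap\{0,1\}^n$.
\item[(b)] If $f$ is an $\FObit$-reduction, then there are a function $P$ in
uniform $\TCn$ and bit strings $s_n$ of length $O(\log^2n)$ such that
$P(1^n,s_n)$ is such a program for all large $n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $n$ be large and $N=n^4$. On inputs of length $N$, the function $f$
is computed by a circuit of AND and OR gates over literals, with one output
gate for each output position and each letter. Let its depth be at most $d$
and its size at most $n^{c-1}$, where $c$ and $d$ are constants. Put
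$\delta=1/d$ and $t_0=1$. For $1\leq i\leq d$, let $t_i$ be the constant $t'$
which Lemma~\ref{switch} gives for $t=t_{i-1}$. Let $r$ be the largest of the
$d$ corresponding constants $r$.

Choose a prime $q$ with $N<q\leq2N$, and put
$\theta=\lfloor qn^{-\delta}\rfloor$. Let $g$ be a random polynomial over
$\mathbb{F}_q=\{0,\dots,q-1\}$ of degree less than $\lceil r\log n\rceil$.
Give the $j$th variable the value $*$ if $g(j)<\theta$, and the value
$g(j)\bmod2$ otherwise. This restriction is $(n^{-\delta},r\log n)$-regular,
and a star has probability at least $n^{-\delta}/2$. Draw $d$ such
restrictions $\rho_1,\dots,\rho_d$ independently. Apply them in turn, each to
the variables that are still free, and call the result $\rho$. We claim that
with probability $1-O(1/n)$,
\begin{itemize}
\item[(i)] every gate depends on at most $t_d$ variables under $\rho$, and
\item[(ii)] each of the $n$ blocks contains a star of $\rho$.
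\end{itemize}
For (i), suppose that after $\rho_1,\dots,\rho_{i-1}$ all gates of depth less
than $i$ depend on at most $t_{i-1}$ variables. By Lemma~\ref{switch} and a
union bound, after $\rho_i$ all gates of depth at most $i$ depend on at most
$t_i$ variables, except with probability $O(1/n)$. For (ii), the events
$\rho(j)=*$ are pairwise independent and have probability at least
$2^{-d}/n$. So a block contains $\mu\geq2^{-d}n^2$ stars on average. By
Chebyshev's inequality it contains none with probability at most $1/\mu$.
Summing over the blocks proves the claim.

Fix an outcome satisfying (i) and (ii). Let $s_n$ record $q$, $\theta$ and
the coefficients of the $d$ polynomials, which takes $O(\log^2n)$ bits.

For $x\in\{0,1\}^n$, define $\eta(x)\in\{0,1\}^N$ by filling in the stars of
$\rho$. In the $j$th block, all stars but the first become $0$, and the first
is set so that the block has parity $x_j$. Then $\parity(\eta(x))=x$, and
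therefore
\[
x\in A\iff f(\eta(x))\in B.
\]
Each bit of $\eta(x)$ depends on at most one bit of $x$. So by (i), the $i$th
letter $f_i(x)$ of $f(\eta(x))$ depends on at most $t=|\Gamma|t_d$ bits of
$x$. Let $J_i$ be the set of bits on which it depends.

For each $i$ in turn, and each assignment to $J_i$, write down one case. Its
pattern is that assignment, with stars outside $J_i$, and its letter is the
resulting value of $f_i$. On any input exactly one case for $i$ matches, so
this program outputs $f(\eta(x))$. It has $O(n^{4k})$ cases. Hence its size
is at most $n^{4k+2}$ for large $n$.

(b) We check that the program can be constructed from $1^n$ and $s_n$ in
uniform $\TCn$. Evaluating the polynomials gives $\rho$, and counting modulo
$2$ gives $\eta(x)$ for any given $x$. There are polynomially many $x$ with
at most $t+1$ ones. Since $f$ is uniform, we can compute $f(\eta(x))$ for all
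of them in parallel. Now $j\in J_i$ if and only if flipping $x_j$ changes
$f_i(x)$ for some $x$ with at most $t$ ones, because in any witness the bits
outside $J_i$ may be set to $0$. This determines the sets $J_i$. The cases
for $i$ correspond to the words $x$ with at most $t$ ones, all of them inside
$J_i$, and their letters have already been computed. It remains to
concatenate the cases, which is done by counting. The values of $P$ on
arguments other than $(1^n,s_n)$ do not matter.
\end{proof}

For a language $U$ over $\{0,1,\#\}$ and $j\geq1$, put
\[
U_j=\bigl\{\,w\in\{0,1\}^+\bigm| w\,\#^{|w|^j-|w|}\in U\,\bigr\}.
\]

\begin{thm}\label{length}
For every language $B$ there is a language $U\in\TCn(B)$ such that, for every
$k\geq1$, the language $U_{k+1}$ has no $\FObit$-reduction to $B$ of length
$O(n^k)$.
\end{thm}

\begin{proof}
Suppose that no such $U$ exists. Call a relation
$R\subseteq\{0,1\}^+\times\mathbb{N}$ {\em feasible} if it is decidable in
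$\TCn(B)$ when its second argument is written in unary. For feasible $R$, the
language
\[
U=\bigl\{\,X\#^{\ell-|X|}\bigm| |X|\text{ is a fourth power},\
\ell\geq|X|,\ (\parity(X),\ell)\in R\,\bigr\}
\]
is in $\TCn(B)$, and
$U_{k+1}=\{x\mid(x,|x|^{4k+4})\in R\}^\oplus$. So our supposition and
Lemma~\ref{programs} give the following.
\begin{itemize}
\item[$(*)$] For each feasible $R$ there is a $k\geq1$ such that, for all
large $n$, a program of size at most $n^{4k+2}$ accepts exactly those
$x\in\{0,1\}^n$ with $(x,n^{4k+4})\in R$. These programs can be obtained as
in Lemma~\ref{programs}(b).
\end{itemize}
We apply $(*)$ twice. Code tuples of bit strings by doubling each bit and
ending each component with $01$, so that trailing zeros can be ignored. For a
bit string $s$ and a number $i$ written in binary, let $[s,i]_m$ be the code
of $(s,i)$ padded with zeros to length $m$. It is undefined if the code is
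longer than $m$.

The first relation diagonalizes. Suppose that $x$ is the code of a triple
$(\tau,s,1^m)$, followed by zeros. Let $\pi_{x,\ell}$ be the string of $\ell$
bits whose $i$th bit is $1$ if and only if $[s,i]_m$ is defined and the
program $\tau$ accepts it. Put
\[
(x,\ell)\in R_1\iff x\text{ has this form and the program }\pi_{x,\ell}
\text{ does not accept }x.
\]
To decide $R_1$ we evaluate $\tau$ on $\ell$ inputs in parallel and then
evaluate one more program. So $R_1$ is feasible. Let $k$, $P$ and the strings
$s_n$ be given by $(*)$ for $R_1$.

The second relation describes the programs just obtained. Put $(y,n)\in R_2$
if $y=[s,i]_{|y|}$ for some $s$ and $i$, and the $i$th bit of $P(1^n,s)$
exists and equals $1$. As $P$ is in uniform $\TCn$, the relation $R_2$ is
feasible. By $(*)$ there is a $j$ such that, for all large $m$, a program
$\tau_m$ of size at most $m^{4j+2}$ accepts exactly those $y\in\{0,1\}^m$
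with $(y,m^{4j+4})\in R_2$.

Now take $m$ large, $n=m^{4j+4}$ and $\ell=n^{4k+4}$. The code of
$(\tau_m,s_n,1^m)$ has length $O(m^{4j+2})$, so it can be padded with zeros
to a word $x$ of length $n$. For $i\leq\ell$, the code of $(s_n,i)$ has
length $O(\log^2m)$, so $[s_n,i]_m$ is defined. By the choice of $\tau_m$,
and because $n^{4k+2}\leq\ell$, the string $\pi_{x,\ell}$ is $P(1^n,s_n)$
followed by zeros. Consequently
\[
(x,\ell)\in R_1\iff P(1^n,s_n)\text{ does not accept }x
\iff(x,\ell)\notin R_1,
\]
a contradiction.
\end{proof}

\begin{coro}
Let $\mathcal{K}$ be a class such that $\TCn(B)\subseteq\mathcal{K}$ for all
$B\in\mathcal{K}$, for instance $\TCn$, $\NCe$, $\NL$, $\LOGCFL$ or
$\mathrm{P}$. For no $k$ does $\mathcal{K}$ have a complete language under
$\FObit$-reductions of length $O(n^k)$.
\end{coro}

\section{Groupoidal quantifiers of bounded arity}

\subsection{The hierarchy without BIT}

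By Lemma~\ref{normal}, a language of arity $k$ is determined by a finite
table, namely a homomorphism. One more variable is enough to look this table
up in the input. We cannot diagonalize directly, since we have no way to
complement. Instead, the sentence will refer to itself on the next
configuration of a machine.

\begin{thm}\label{nobit}
For every $k\geq1$, $\QGrp^k\FO\subsetneq Q_H^{k+1}\FO$.
\end{thm}

\begin{proof}
For the inclusion, take $h$ from Lemma~\ref{normal}. Give the tuple
$(\ol{x},y)$ the $y$th letter of $h(\tp(w,\ol{x}))$, or $\flat$ if there is
no such letter. This is definable in $\FO$ and correct on all sufficiently
long words. The others are treated separately.

For the separation, we use the space hierarchy theorem to choose a language
$Z\in\mathrm{DSPACE}(n)\setminus\LOGCFL$. Let $M$ be a deterministic one-tape
machine for $Z$ that always halts and never leaves the cells of its input,
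whose two ends are marked. Write the configurations of $M$ with one letter
per cell, over an alphabet $\Lambda$, attaching the state to the scanned
cell. Let $\Sigma$ be the disjoint union of $\Gamma_0$, $\Lambda$ and a
separator $\diamond$. Each letter of the next configuration depends on at
most three adjacent letters of the present one. So there is a
length-preserving map $\sigma$ on $\Sigma^+$, definable in $\FO$, such that
$\sigma(uc)=uc'$ whenever $u\in(\Gamma_0\cup\{\diamond\})^*$ and $c$ is a
configuration with successor $c'$.

Let $\delta_1,\dots,\delta_r$ enumerate the alphabet $\Delta_k$ that belongs
to $\Sigma$. We define $D\subseteq\Sigma^+$ by a quantifier $Q_H$ binding
$(\ol{x},y)$. If an accepting state occurs in $w$, we force acceptance.
Otherwise, if a rejecting state occurs, we force rejection. In the remaining
case, let $i$ be determined by $\tp(\sigma(w),\ol{x})=\delta_i$, and give
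$(\ol{x},y)$ the letter
\[
\begin{cases}
w_y&\text{if $w_y\in\Gamma_0$ and exactly $i-1$ separators precede $y$,}\\
\flat&\text{otherwise.}
\end{cases}
\]
Since $r$ is a constant, all of this is expressible in $\FO$. Thus $D\in
Q_H^{k+1}\FO$.

Suppose that $D\in\QGrp^k\FO$. Let $h$ be the homomorphism which
Lemma~\ref{normal} gives for $D$, and put
\[
u=h(\delta_1)\diamond h(\delta_2)\diamond\cdots\diamond h(\delta_r).
\]
Let $c$ be a non-halting configuration with successor $c'$. On input $uc$,
our formulas produce $h(E_k(uc'))$, interspersed with letters $\flat$.
Therefore
\[
uc\in D\iff h(E_k(uc'))\in H_0\iff uc'\in D.
\]
For a halting configuration $c$, we have $uc\in D$ if and only if $c$ is
accepting. Let $c_z$ be the initial configuration on input $z$. Following the
computation from $c_z$ to its end, we obtain $z\in Z\iff uc_z\in D$. The word
$u$ is fixed and $D\in\LOGCFL$, so $Z\in\LOGCFL$. This contradicts the choice
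of $Z$.
\end{proof}

\subsection{The hierarchy with BIT}

We begin by showing that no fixed arity suffices, with witnesses that do not
themselves need BIT.

\begin{thm}\label{cross}
There is a constant $C$ such that, for every $k\geq1$,
\[
Q_H^{Ck}\FO\not\subseteq\BC(\QGrp^k\FObit).
\]
\end{thm}

\begin{proof}
Let $U$ be given by Theorem~\ref{length} for $B=\widehat H$. By
Lemma~\ref{aritylength}(a) and (c), $U_{k+1}\notin\BC(\QGrp^k\FObit)$ for
every $k$.

On the other hand $U\in\TCn(\widehat H)\subseteq\LOGCFL$. By
Theorems~\ref{capture} and~\ref{nobit}, $U\in Q_H^K\FO$ for some $K$. For
$|w|=n$, identify the positions of $w\#^{n^{k+1}-n}$ with the $(k+1)$-tuples
of positions of $w$, ordered lexicographically. The letter at
$(x_1,\dots,x_{k+1})$ is $w_{x_{k+1}}$ if $x_1=\dots=x_k=\min$, and $\#$
otherwise. So replacing each variable in the sentence for $U$ by a
$(k+1)$-tuple shows that
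$U_{k+1}\in Q_H^{K(k+1)}\FO\subseteq Q_H^{2Kk}\FO$. Take $C=2K$.
\end{proof}

\begin{coro}\label{answer}
For every $k\geq1$, $\BC(\QGrp^k\FObit)\subsetneq\LOGCFL$. The class
$\QGrp^k\FObit$ is not closed under $\FObit$-reductions, so it differs from
each of $\TCn$, $\NCe$ and $\NL$.
\end{coro}

\begin{proof}
The first statement follows from Theorems~\ref{capture} and~\ref{cross}. For
the second, the class contains $H$, and every language in $\LOGCFL$ has an
$\FObit$-reduction to $H$.
\end{proof}

To separate consecutive levels we use the translational method, as in
\cite{cook}.

\begin{lemma}\label{translate}
Let $\calL$ be $\FObit$ or $\FOarb$, and let $1\leq a<b$ be rational. If
$\Len(b)\subseteq\BC(\Len(a))$, then $\Len(c)\subseteq\BC(\Len(a))$ for all
$c$.
\end{lemma}

\begin{proof}
Let $r\geq1$ be rational and $A\in\Len(rb)$. Obtain $A'$ by padding each word
of $A$ of length $n$ to length $\lceil n^r\rceil$ with a new letter. The map
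$n\mapsto\lceil n^r\rceil$ is injective and definable in $\FObit$. A
reduction can therefore check and remove the padding, so $A'\in\Len(b)$. By
hypothesis $A'\in\BC(\Len(a))$. Composing each reduction involved with the
padding map gives $A\in\BC(\Len(ra))$.

Thus $\BC(\Len(rb))\subseteq\BC(\Len(ra))$ for all rational $r\geq1$. Taking
$r=(b/a)^i$ for $i=0,1,2,\dots$ shows by induction that
$\BC(\Len(a(b/a)^i))\subseteq\BC(\Len(a))$ for all $i$.
\end{proof}

\begin{thm}\label{withbit}
For all rational $1\leq a<b$, $\Lenbit(b)\not\subseteq\BC(\Lenbit(a))$. In
particular, for every $k\geq1$,
\[
\QGrp^k\FObit\subsetneq Q_H^{k+1}\FObit
\quad\text{and}\quad
Q_H^{k+1}\FObit\not\subseteq\BC(\QGrp^k\FObit).
\]
\end{thm}

\begin{proof}
The union of the classes $\Lenbit(c)$ is $\LOGCFL$. If the first statement
failed, Lemma~\ref{translate} would give
$\LOGCFL\subseteq\BC(\QGrp^{\lceil a\rceil}\FObit)$, contrary to
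Corollary~\ref{answer}. For the rest, take $a=k$ and $b=k+\frac12$ and use
Lemma~\ref{aritylength}(a) and (b).
\end{proof}

The separation from $\LOGCFL$ survives bounded nesting. Define the {\em
height} of a formula of $\FObit(\QGrp)$ to be $0$ if the formula is
first-order, however many quantifiers it has. For all other formulas, a
connective takes the largest height of its arguments, and an ordinary or
groupoidal quantifier binding $j$ variables adds $j$ to it.

\begin{coro}\label{height}
For every $k$, some language in $\LOGCFL$ is not defined by any sentence of
$\FObit(\QGrp)$ of height at most $k$.
\end{coro}

\begin{proof}
Fix an integer $e$ with $\widehat H\in\Lenbit(e)$. Regard a formula with free
variables as a language of words with marked positions. We find numbers $a_k$
such that every formula of height at most $k$ defines a language in
$\Lenbit(a_k)$. By Theorem~\ref{withbit} this is sufficient. We may take
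$a_0=1$.

Let $\psi=Q_L\ol{x}[\phi_1,\dots,\phi_{s-1}]$, where $\ol{x}$ has at most $k$
variables and each $\phi_i$ has height less than $k$. This covers $\exists$
and $\forall$, which are groupoidal. List the truth values of the
$\phi_i(\ol{x})$, ordered first by $\ol{x}$ and then by $i$. A finite
transducer converts this list into the word that is tested for membership in
$L$. So $\psi$ holds if and only if the list lies in a certain context-free
language $L'\subseteq\{0,1\}^*$. Let $h$ be Greibach's homomorphism for $L'$.
For each entry of the list output the triple $(v,h(1),h(0))$, where $v$ is
the output of the reduction of $\phi_i(\ol{x})$ to $H$. This reduces $\psi$
to $\widehat H$ with length $O(n^{k+a_{k-1}})$. Hence $\psi$ defines a
language in $\Lenbit(e(k+a_{k-1}))$.

Every formula of height at most $k$ is a Boolean combination of such formulas
and of first-order formulas. By Lemma~\ref{aritylength}(c) we may take
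$a_k=e^2(k+a_{k-1})$.
\end{proof}

\subsection{The hierarchy with arbitrary numerical predicates}

Here counting takes the place of diagonalization.

\begin{thm}\label{witharb}
Theorem~\ref{withbit} also holds with $\FOarb$ in place of $\FObit$.
\end{thm}

\begin{proof}
By Lemmas~\ref{aritylength} and~\ref{translate}, it is enough to find, for
each $k$, a language in $\bigcup_c\Lenarb(c)$ that has no $\FOarb$-reduction
to $\widehat H$ of length $O(n^k)$. Consider programs for $B=\widehat H$.
There are fewer than $2^{n^{4k+2}+1}$ of size at most $n^{4k+2}$. So for
large $n$, some subset $A_n$ of the first $n^{4k+3}$ words of $\{0,1\}^n$ is
not the set accepted by any of them. Let $A$ be the union of these sets
$A_n$. By Lemma~\ref{programs}(a), $A^\oplus$ has no reduction of the kind in
question.

At each length, $A^\oplus$ is given by a polynomial-size disjunction of
conjunctions of parity conditions. The true expressions of this form, with
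the input bits substituted for the variables, form a regular language. Hence
$A^\oplus\in\Lenarb(c)$ for some $c$.
\end{proof}

\section{Conclusion}

Figure~\ref{diagram} shows the three hierarchies. Each horizontal step is
witnessed by the one quantifier $Q_H$. In the characterization of $\LOGCFL$
in \cite{lmsv}, then, a missing variable cannot be made up for by choosing a
larger groupoid or more complicated first-order formulas, and adding BIT does
not make any fixed arity sufficient.

\begin{figure}[htb]
\[
\renewcommand\arraystretch{1.4}
\begin{array}{ccccccccc}
\QGrp^1\FOarb&\subsetneq&\QGrp^2\FOarb&\subsetneq&\QGrp^3\FOarb&
\subsetneq&\cdots&&\\
\uparrow&&\uparrow&&\uparrow&&&&\\
\QGrp^1\FObit&\subsetneq&\QGrp^2\FObit&\subsetneq&\QGrp^3\FObit&
\subsetneq&\cdots&\subsetneq&\LOGCFL\\
\uparrow&&\uparrow&&\uparrow&&&&\|\\
\QGrp^1\FO&\subsetneq&\QGrp^2\FO&\subsetneq&\QGrp^3\FO&
\subsetneq&\cdots&\subsetneq&\LOGCFL
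\end{array}
\]
\caption{The arity hierarchies. Arrows denote inclusion.}
\label{diagram}
\end{figure}

The comparison between the rows is not complete. The proof of
Theorem~\ref{length} shows that one of two languages is hard, without saying
which, and it yields no value for the constant $C$ in Theorem~\ref{cross}. We
have not been able to decide whether
$\QGrp^{k+1}\FO\not\subseteq\QGrp^k\FObit$. The witnesses in
Theorem~\ref{witharb} are non-uniform, and we know of no language in
$\LOGCFL$ outside $\QGrp^1\FOarb$.

Unbounded nesting is also beyond our method. By Corollary~\ref{answer}, at
least one of the inclusions
\[
\QGrp^1\FObit\subseteq\FObit(\QGrp^1)\subseteq\LOGCFL
\]
is strict, but we cannot say which. As noted in \cite{lmsv}, strictness of
the second would imply $\TCn\neq\LOGCFL$. Strictness of the first would
follow from a language in $\TCn\setminus\QGrp^1\FObit$. We have shown only
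that these two classes differ.

\end{document}
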